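\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Se}{\mathbb S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\age}{\operatorname{age}^{+}}
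\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Central elements and preprojective structures]{Central elements and preprojective structures on skew-group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite subgroups $G<SL(n,k)$, $n\geq 2$, for which the skew-group algebra $k[x_1,\ldots,x_n]\#G$ is Morita equivalent, or derived equivalent, to a higher preprojective algebra. They are the groups whose centre contains an element of age one with no non-zero fixed vector. We classify the basic higher representation-infinite algebras whose preprojective algebra is Morita equivalent to such a skew-group algebra, both up to isomorphism and up to derived equivalence. All of them are Koszul, have an acyclic quiver, and come from a cut of the McKay quiver.

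We also prove, with no Koszul hypothesis, that a tensor product of two Calabi--Yau algebras of positive dimension is never derived equivalent to a higher preprojective algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Herschend, Iyama and Oppermann \cite{HIO14} introduced $d$-representation-infinite algebras as the analogues, in global dimension $d$, of representation-infinite hereditary algebras. Such an algebra $\Lambda$ is the degree $0$ part of its preprojective algebra \cite{IO13}
\[
\Pi(\Lambda)=T_\Lambda\Ext^d_\Lambda(D\Lambda,\Lambda).
\]
The graded algebras obtained in this way are the locally finite $(d+1)$-Calabi--Yau algebras of Gorenstein parameter $1$ \cite{Kel11,MM11,HIO14,AIR15}. One can therefore look for higher representation-infinite algebras by grading a known Calabi--Yau algebra.

A basic example is the skew-group algebra $R\#G$, where $R$ is the polynomial ring in $n\geq 2$ variables and $G<SL(n,k)$ is finite. For $n=2$ and $G\neq 1$, it is Morita equivalent to the preprojective algebra of an extended Dynkin quiver \cite{RVdB89}. Amiot, Iyama and Reiten \cite{AIR15} found preprojective gradings for a family of cyclic groups in every dimension. Thibault \cite{Thi20} asked whether such gradings always exist, and proved that they do not when $G$ is conjugate to a subgroup of $SL(n_1,k)\times SL(n_2,k)$. This leaves the following problem.

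\begin{question*}
For which $G$ is $R\#G$ Morita equivalent to a higher preprojective algebra, and which higher representation-infinite algebras occur?
\end{question*}

Later work concerns \emph{cuts}, the preprojective gradings in which each arrow of the McKay quiver has degree $0$ or $1$. Giovannini \cite{Gio17} constructed cuts for certain metacyclic groups. Dramburg and Gasanova \cite{DG24a,DG24b} classified the cuts for abelian groups in terms of junior elements and height functions, and Tomonaga \cite{Tom25} realised the resulting algebras on toric stacks. For $n=3$, the non-abelian groups were treated case by case in \cite{DG25,Dra25}. These last two papers record that no general criterion was known. They also leave open whether every preprojective grading is a cut up to automorphism, and whether the degree $0$ part always has an acyclic quiver. Dramburg and Sand{\o}y \cite{DS24} had shown, for basic Koszul algebras, that the second property implies the first.

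We answer the question for all $G$ and all $n$. Write the eigenvalues of $g\in G$ as $\zeta^{w_1},\ldots,\zeta^{w_n}$ with $0<w_i\leq 1$, where $\zeta^w$ stands for $\exp(2\pi i w)$, and put
\[
\age(g):=w_1+\cdots+w_n\in\Z_{>0}.
\]
We call $g$ \emph{strictly junior} if $\age(g)=1$. This means that $g$ has age one in the sense of Ito and Reid \cite{IR96} and does not have $1$ as an eigenvalue.

\begin{thma}[Theorem \ref{thm:criterion}]
Let $G<SL(n,k)$ be finite, with centre $Z(G)$. The following are equivalent.
\begin{enumerate}[a)]
\item $Z(G)$ contains a strictly junior element.
\item $R\#G$ admits a preprojective grading.
\item $R\#G$ is Morita equivalent to a higher preprojective algebra.
\item $R\#G$ is derived equivalent to a higher preprojective algebra.
\item $R^G$ is isomorphic to the centre of a higher preprojective algebra which is a finite module over its centre.
\end{enumerate}
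In general, the smallest Gorenstein parameter of a locally finite positive grading on $R\#G$ is $\min_{z\in Z(G)}\age(z)$.
\end{thma}

The theorem of \cite{Thi20} follows at once, because $\age\geq 2$ on every finite subgroup of $SL(n_1,k)\times SL(n_2,k)$. For an irreducible group, the criterion says that $G$ contains the centre of $SL(n,k)$. The idea of the proof is that a preprojective grading restricts to the centre $R^G$ and then lifts to a grading of $R$ by rational numbers. Exponentiating these numbers gives the central element.

The same method describes all preprojective structures. Given a strictly junior $z\in Z(G)$, a \emph{height function} assigns to each irreducible representation $\rho$ a rational number $h(\rho)$ such that $z$ acts on $\rho$ by $\zeta^{h(\rho)}$, and such that adjacent vertices of the McKay quiver have heights differing by less than $1$. The arrows along which $h$ increases generate a finite-dimensional algebra $\Lambda(G,z,h)$.

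\begin{thmb}[Corollary \ref{cor:cuts} \& Theorem \ref{thm:equivalences}]
Let $G,G'<SL(n,k)$ be finite.
\begin{enumerate}[a)]
\item Up to isomorphism, the $\Lambda(G,z,h)$ are exactly the basic higher representation-infinite algebras whose preprojective algebra is Morita equivalent to $R\#G$. They are Koszul and their quivers are acyclic. Every preprojective grading on $R\#G$ is a cut up to automorphism.
\item $\Lambda(G,z,h)$ and $\Lambda(G',z',h')$ are derived equivalent if and only if the pairs $(G,z)$ and $(G',z')$ are conjugate in $GL(n,k)$. In this case they are related by iterated $(n-1)$-APR tilts.
\item They are isomorphic if and only if some such conjugation identifies $h'$ with $h(\chi\otimes-)$, up to an additive constant, for a linear character $\chi$ of $G$.
\end{enumerate}
\end{thmb}

The other obstruction in \cite{Thi20} says that a tensor product of two Koszul Calabi--Yau algebras is not a higher preprojective algebra. Its proof uses superpotentials. By working with Hochschild homology instead, we remove the Koszul hypothesis.

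\begin{thmc}[Theorem \ref{thm:tensor}]
Let $A^1$ and $A^2$ be Calabi--Yau algebras of positive dimension. Then $A^1\otimes_k A^2$ is not derived equivalent to a higher preprojective algebra.
\end{thmc}

The paper is organised as follows. Section 2 collects background material. In Section 3 we show that every connected grading of $R^G$ is linear in suitable coordinates. In Section 4 we compare the Gorenstein parameter of a Calabi--Yau algebra with that of its centre and prove Theorem A. Section 5 contains the proof of Theorem B, and Section 6, which depends only on Section 2.1, contains that of Theorem C.

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic $0$, and all algebras and equivalences are $k$-linear. We fix an isomorphism $w\mapsto\zeta^w$ from $\Q/\Z$ onto the group of roots of unity of $k$. Modules are left modules unless stated otherwise, $B^e=B\otimes_kB^{op}$, and $D$ is the (graded) $k$-dual. Shifts are given by $M(a)_i=M_{i+a}$. A \emph{positive} grading is a grading $B=\bigoplus_{\ell\geq0}B_\ell$ by non-negative integers. It is \emph{locally finite} if each $B_\ell$ is finite-dimensional, and \emph{connected} if $B_0=k$. Its \emph{Euler derivation} acts on $B_\ell$ as multiplication by $\ell$.

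\section{Preliminaries}

\subsection{Higher preprojective algebras}
Let $\Lambda$ be a finite-dimensional algebra of global dimension $d\geq1$, and put $\Se_d^{-1}=\RHom_\Lambda(D\Lambda,-)[d]$. This is a shift of the inverse Serre functor of $\mathsf D^b(\mathsf{mod}\,\Lambda)$. The algebra $\Lambda$ is \emph{$d$-representation-infinite} if $\Se_d^{-\ell}(\Lambda)$ is a module for all $\ell\geq0$. As in \cite{Thi20}, a \emph{higher preprojective algebra} is an algebra $\Pi=\Pi(\Lambda)$ for such a $\Lambda$, graded by tensor degree. We then have $\Se_d^{-\ell}\cong\Pi_\ell\otimes^{\mathbf L}_\Lambda-$.

\begin{definition}
An algebra $B$ is \emph{$m$-Calabi--Yau} if it is perfect over $B^e$ and $\RHom_{B^e}(B,B^e)\cong B[-m]$. If $B$ is locally finite and positively graded, and $\RHom_{B^e}(B,B^e)\cong B[-m](a)$ as graded bimodules, then $a$ is its \emph{Gorenstein parameter}.
\end{definition}

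\begin{theorem}[\cite{Kel11,MM11,HIO14,AIR15}]\label{thm:bijection}
Let $B$ be locally finite and positively graded, and let $m\geq2$. Then $B$ is $m$-Calabi--Yau of Gorenstein parameter $1$ if and only if $B_0$ is $(m-1)$-representation-infinite and $B\cong\Pi(B_0)$ as graded algebras.
\end{theorem}

We call such a grading \emph{preprojective}. If $B$ is $m$-Calabi--Yau of Gorenstein parameter $a$, then Van den Bergh duality \cite{VdB98} gives isomorphisms
\begin{equation}\label{eq:vdb}
\HH^i(B,M)\cong\HH_{m-i}(B,M)(a),
\end{equation}
natural in the graded bimodule $M$. The same holds without gradings. The \emph{Gorenstein parameter} of a connected graded commutative Gorenstein algebra $C$ is the integer $a$ such that $\omega_C\cong C(-a)$.

\subsection{Skew-group algebras}\label{sec:skew}
Let $V$ be a vector space of dimension $n\geq2$, let $R=k[V]$ be its symmetric algebra, and let $G<SL(V)$ be finite. Put $A=R\#G$ and $C=R^G$. The algebra $A$ is Koszul and $n$-Calabi--Yau \cite{BSW10}. Its centre is $C$, which is a normal Gorenstein domain \cite{Wat74}. As $G$ contains no pseudo-reflection, $C\subset R$ is \'etale in codimension one, and Auslander's theorem (see \cite{IT13}) says that the natural map
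\[
A\longrightarrow\End_C(R)
\]
is an isomorphism.

Let $\Irr G$ be the set of irreducible representations and $\one$ the trivial one. For $\rho\in\Irr G$, let $\varepsilon_\rho\in kG$ be the corresponding central idempotent, and choose a primitive idempotent $e_\rho$ with $kGe_\rho\cong\rho$. The $C$-module $M_\rho:=e_\rho R$ has rank $\dim\rho$, and
\[
M_\one=C,\qquad \varepsilon_\rho R\cong M_\rho^{\dim\rho},\qquad e_\sigma Ae_\rho\cong\Hom_C(M_\rho,M_\sigma).
\]
The completion of $A$ at the origin has $kG$ as its quotient by the radical. Hence the completions $\widehat M_\rho$ are indecomposable and pairwise non-isomorphic.

Put $e=\sum_\rho e_\rho$. Then $eAe$ is Morita equivalent to $A$. It is a quotient, by quadratic relations, of the path algebra of the \emph{McKay quiver} $Q_G$ \cite{BSW10}. The vertex set of $Q_G$ is $\Irr G$, and the arrows $\rho\to\sigma$ form a basis of $e_\sigma(V\otimes kG)e_\rho\cong\Hom_G(\sigma,V\otimes\rho)$.

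\subsection{Weights}
A \emph{weighting} is a decomposition $V=\bigoplus_{w\in\Q_{>0}}V_w$ into $G$-stable subspaces. It makes $R$, $C$, $M_\rho$ and $A$ graded by $\Q$, with $kG$ in degree $0$. We call this degree the \emph{weight} and denote it by $\wt$.

\begin{lemma}\label{lem:weights}
Fix a weighting, and let $z\in GL(V)$ act on each $V_w$ by $\zeta^w$. Then $C$ has only integral weights if and only if $z\in G$. In this case $z\in Z(G)$, and the Gorenstein parameter of $C$ is
\[
\sum_w w\dim V_w\geq\age(z),
\]
with equality if and only if $V_w=0$ for all $w>1$.
\end{lemma}

\begin{proof}
The automorphism $z$ of $R$ multiplies an element of weight $u$ by $\zeta^u$. So $C$ has integral weights if and only if $z$ fixes $C$ pointwise. By Galois theory, this is equivalent to $z\in G$. Since the $V_w$ are $G$-stable, $z$ commutes with $G$. Finally, $\omega_C=(R\otimes\bigwedge^nV)^G=C(-\sum w\dim V_w)$, and the inequality follows from the definition of $\age$.
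\end{proof}

Conversely, the eigenspaces of any $z\in Z(G)$ form a weighting, with $V_w$ the eigenspace of $\zeta^w$ for $0<w\leq1$. We call it the \emph{weighting of $z$}.

\section{Gradings on invariant rings}

In this section we show that the gradings in Lemma \ref{lem:weights} are, up to automorphism, the only connected gradings of $C$. We combine formal linearisation with a covering argument of the kind used by Prill \cite{Pri67} to classify quotient singularities.

\begin{lemma}\label{lem:purity}
Let $L$ be a field containing $C$. Let $R_1,R_2\subset L$ be polynomial $k$-algebras which contain $C$, are finite over $C$, and are \'etale over $C$ in codimension one. Then $R_1=R_2$.
\end{lemma}

\begin{proof}
Let $N$ be the integral closure of $C$ in the compositum of $\Frac R_1$ and $\Frac R_2$. A compositum of unramified extensions is unramified, so $N$ is \'etale in codimension one over $C$, and hence over $R_i$. By purity of the branch locus, $N$ is finite \'etale over $R_i$. Affine space over $k$ is simply connected, so $N=R_i$ for $i=1,2$.
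\end{proof}

\begin{theorem}\label{thm:linear}
Let $C=\bigoplus_{\ell\geq0}C_\ell$ be any connected grading. Then there are a $G$-stable subspace $Y\subset R$, isomorphic to $V$ as a representation and with $R=k[Y]$, and a weighting of $Y$ which induces the given grading on $C$.
\end{theorem}

\begin{proof}
Let $\m=\bigoplus_{\ell>0}C_\ell$ and let $\xi$ be the Euler derivation of $C$. It extends uniquely to $\Frac R$, and by uniqueness the extension commutes with $G$. As $C\subset R$ is \'etale in codimension one, $\xi$ preserves $R_{\mathfrak p}$ for each prime $\mathfrak p$ of height one. Hence it preserves $R$. We divide the proof into three steps.

\medskip\noindent\emph{Step 1: a fixed point.}
Let $I\subset R$ be the ideal generated by the elements $g(f)-f$, for $g\in G$ and $f\in R$. It is proper and $\xi$-stable. Thus $I\cap C$ is a proper $\xi$-stable ideal of $C$, so it is homogeneous and contained in $\m$. The group acts trivially on $R/I$, so $C\to R/I$ is surjective. Therefore $\n:=I+\m R$ satisfies $R/\n=C/\m=k$. This maximal ideal is stable under $G$ and $\xi$. Translating the corresponding fixed point of $G$ to the origin shows that $\n/\n^2\cong V$ as representations.

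Since $G$ permutes the primes over $\m$ transitively, $\n$ is the only one. So the $\n$-adic completion $\widehat R$ satisfies
\[
\widehat R^G=\widehat C=\prod_{\ell\geq0}C_\ell.
\]

\medskip\noindent\emph{Step 2: formal coordinates.}
Take the Jordan decomposition of $\xi$ on each finite-dimensional algebra $R/\n^j$. The nilpotent parts are derivations and are compatible with the projections, so they define a derivation $\nu$ of $\widehat R$. The image of $C$ in $R/\n^j$ is a $\xi$-stable subspace on which $\xi$ is diagonalisable. Hence $\nu(C)=0$. If $f\in R$ has minimal polynomial $p\in C[t]$, then $p'(f)\nu(f)=0$ in the domain $\widehat R$, and so $\nu(f)=0$. Thus $\xi$ is diagonalisable on every $R/\n^j$.

It follows that each surjection $\n/\n^{j+1}\to\n/\n^j$ has a section commuting with $G$ and $\xi$. Composing these sections and passing to the limit, we get a subspace $Y\subset\n\widehat R$, stable under $G$ and $\xi$, which maps isomorphically onto $\n/\n^2$. Then $\widehat R=k[[Y]]$, and $Y$ is the direct sum of the eigenspaces $Y_w$ of $\xi$, which are $G$-stable.

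For $0\neq y\in Y_w$, the product $\prod_{g\in G}g(y)$ is a non-zero element of $\prod_{\ell>0}C_\ell$. It is an eigenvector of $\xi$ with eigenvalue $|G|w$. Hence $|G|w$ is a positive integer, and the $Y_w$ form a weighting.

\medskip\noindent\emph{Step 3: the coordinates are polynomials.}
Since the weights are positive, $k[Y]$ is the span of the eigenvectors of $\xi$ in $\widehat R$. Likewise, $C$ is the span of the eigenvectors of $\xi$ in $\widehat C$. Thus $k[Y]^G=C$, and $C_\ell$ is the part of weight $\ell$. As $Y\cong V$, the extension $C\subset k[Y]$ is finite and \'etale in codimension one. Lemma \ref{lem:purity}, applied in $\Frac\widehat R$, gives $k[Y]=R$.
\end{proof}

The graded ring $C$ also remembers the group and the central element.

\begin{proposition}\label{prop:prill}
Let $G,G'<SL(V)$ be finite, and grade $R^G$ and $R^{G'}$ by the weightings of $z\in Z(G)$ and $z'\in Z(G')$. Every graded isomorphism $\theta:R^G\to R^{G'}$ extends to an automorphism $\tilde\theta$ of $R$ which carries the first weight grading to the second. We have $\tilde\theta G\tilde\theta^{-1}=G'$ and $\tilde\theta z\tilde\theta^{-1}=z'$. The linear part $\phi\in GL(V)$ of $\tilde\theta$ satisfies $\phi g\phi^{-1}=\tilde\theta g\tilde\theta^{-1}$ for all $g\in G$.
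\end{proposition}

\begin{proof}
Extend $\theta$ to an embedding $\tilde\theta$ of $R$ into an algebraic closure of $\Frac R$. Its image is $R$ by Lemma \ref{lem:purity}, and it conjugates the Galois group $G$ to $G'$. A derivation of $R$ is determined by its restriction to the invariant ring, so $\tilde\theta$ intertwines the Euler derivations of the two weight gradings. Hence it preserves weights, conjugates $z$ to $z'$, and preserves the ideal $VR$. The last assertion follows by passing to $VR/(VR)^2=V$.
\end{proof}

\section{Existence of a preprojective structure}

\subsection{The Gorenstein parameter of the centre}
The next result will be used for both directions of Theorem A. Its proof starts from the description of dualising complexes by local cohomology, due to Van den Bergh \cite{VdB97}.

\begin{proposition}\label{prop:centre}
Let $B$ be a locally finite positively graded algebra which is $m$-Calabi--Yau as an ungraded algebra. Suppose that $B$ is a finite module over its centre $C$, and that $C$ is a finitely generated normal Gorenstein domain of dimension $n$. Then $C$ is a connected graded subalgebra and $m=n$. Moreover, $B$ has a Gorenstein parameter, and it is equal to that of $C$.
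\end{proposition}

\begin{proof}
The centre is a graded subalgebra, and $C_0$ is a finite-dimensional domain, so $C_0=k$. Let $\m=C_{>0}$ and let $a$ be the Gorenstein parameter of $C$.

Since $B^e$ is noetherian, $B$ has a finite resolution by finitely generated graded projective bimodules. So $U=\Ext^m_{B^e}(B,B^e)$ is a graded bimodule, isomorphic to $B$ when we forget the grading. The elements of $U$ which commute with $B$ form a graded $C$-module that is free of rank one. By Nakayama's lemma it has a homogeneous generator $u$, and then $x\mapsto xu$ is an isomorphism of graded bimodules $B(b)\to U$ for some $b\in\Z$. Thus $B$ has Gorenstein parameter $b$.

For a finite-dimensional graded $B$-module $X$, apply (\ref{eq:vdb}) to $\Hom_k(X,B)=B\otimes_kDX$. We find that $\Ext^i_B(X,B)$ vanishes for $i\neq m$, and is isomorphic to $(DX)(b)$ for $i=m$, naturally in both arguments. Take $X=B/B_{\geq j}$ and pass to the limit. The ideals $B_{\geq j}$ and $\m^jB$ are cofinal, so we obtain
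\[
H^i_\m(B)=0\quad(i\neq m),\qquad H^m_\m(B)\cong(DB)(b)
\]
as graded bimodules.

Here local cohomology is taken over $B$, but it may equally be taken over $C$. Indeed, a graded injective $B$-module is a summand of a direct sum of modules $\Hom_C(B,J)$, with $J$ an indecomposable graded injective $C$-module. Such a module either is $\m$-torsion or has an element of $\m$ acting bijectively on it, so it has no higher local cohomology over $C$.

Local duality over $C$ gives $DH^i_\m(B)\cong\Ext_C^{n-i}(B,C)(-a)$. Since $\Hom_C(B,C)\neq0$, we get $m=n$ and an isomorphism of graded bimodules
\[
\Hom_C(B,C)\cong B(a-b).
\]
Now take the elements commuting with $B$ on both sides. This shows that the $C$-linear forms $\tau:B\to C$ with $\tau(xy)=\tau(yx)$ constitute a free $C$-module on one generator $\tau_0$, of degree $b-a$.

Let $\tr(x)$ be the trace of left multiplication by $x\in B$ on $B\otimes_C\Frac C$. It lies in $C$, because $x$ is integral over $C$ and $C$ is normal. Computing in a homogeneous basis shows that $\tr$ has degree $0$. Write $\tr=c\tau_0$ with $c\in C$. Then $c\,\tau_0(1)=\operatorname{rank}_CB$ is a non-zero scalar. So $c$ is a unit of $C$, hence a scalar, and $a=b$.
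\end{proof}

\subsection{The criterion}\label{sec:criterion}
We return to $A=R\#G$ and $C=R^G$. Fix $z\in Z(G)$, with its weighting. A \emph{lift} of $z$ is a function $h:\Irr G\to\Q$ such that $z$ acts on $\rho$ by $\zeta^{h(\rho)}$. Given a lift, let $A^h$ denote $A$ with the grading
\begin{equation}\label{eq:degree}
\deg x=\wt(x)+h(\rho)-h(\sigma)\qquad\text{for weight-homogeneous }x\in\varepsilon_\sigma A\varepsilon_\rho.
\end{equation}
This extends the grading used for cyclic groups in \cite{AIR15}, and is a variant of the quasi-Veronese construction of \cite{MM11}.

Formula (\ref{eq:degree}) is compatible with multiplication. Its values are integers, because
\[
\zeta^{h(\sigma)}x=zx=\zeta^{\wt(x)}xz=\zeta^{\wt(x)+h(\rho)}x.
\]
Each homogeneous component is finite-dimensional, $kG$ lies in degree $0$, and degree and weight agree on $C$. If $h$ takes its values in $[0,1)$, then all degrees are integers greater than $-1$, so the grading is positive.

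\begin{theorem}\label{thm:criterion}
The smallest Gorenstein parameter of a locally finite positive grading on $A$ is $\min_{z\in Z(G)}\age(z)$. Moreover, conditions a)--e) of Theorem A are equivalent.
\end{theorem}

\begin{proof}
Let $\mu=\min_{z\in Z(G)}\age(z)$. By Theorem \ref{thm:linear} and Lemma \ref{lem:weights}, every connected grading of $C$ has Gorenstein parameter at least $\mu$. By Proposition \ref{prop:centre}, so does every locally finite positive grading of $A$. Conversely, let $z\in Z(G)$ and let $h$ be its lift with values in $[0,1)$. By Lemma \ref{lem:weights} and Proposition \ref{prop:centre}, $A^h$ has Gorenstein parameter $\age(z)$. This proves the first assertion. Together with Theorem \ref{thm:bijection}, it shows that a) implies b).

Clearly b) implies c), and c) implies d). Suppose that a higher preprojective algebra $\Pi$ is derived equivalent to $A$. By \cite{Ric89}, the centre of $\Pi$ is isomorphic to $C$, and $\Pi$ is the opposite of the endomorphism algebra of a perfect complex over $A$. That endomorphism algebra is a finite $C$-algebra, so $\Pi$ is finite over its centre. Thus d) implies e).

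Finally, assume e). Proposition \ref{prop:centre} gives a connected grading of $C$ of Gorenstein parameter $1$. Hence $\mu=1$, which is a).
\end{proof}

\begin{corollary}\label{cor:examples}
Let $G<SL(V)$ be finite.
\begin{enumerate}[a)]
\item If $V=V^1\oplus\cdots\oplus V^r$ with $V^i\neq0$ and $G<\prod_iSL(V^i)$, then every locally finite positive grading of $A$ has Gorenstein parameter at least $r$.
\item If $V$ is irreducible, then $A$ admits a preprojective grading if and only if $G$ contains the centre of $SL(V)$.
\item If $Z(G)$ is trivial, or if $n\geq3$ and $V\cong V^*$, then $A$ admits no preprojective grading.
\item If $n=3$ and $G$ is not abelian, then $A$ admits a preprojective grading if and only if $|Z(G)|\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In a), each $V^i$ contributes a positive integer to $\age(z)$. In b), a central element is a scalar $\zeta^w$ with $0<w\leq1$, and $nw=1$ exactly when $w=1/n$. In c), we have $\age(1)=n$. If $V\cong V^*$, then the eigenvalues of $z$ are closed under inversion, so $\age(z)\geq n/2$.

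In d), the irreducible case follows from b). Otherwise $V=W\oplus(\det W)^{-1}$, with $W$ irreducible of dimension $2$. Then $Z(G)$ is generated by $\diag(\zeta^{1/r},\zeta^{1/r},\zeta^{-2/r})$, where $r=|Z(G)|$. This element is strictly junior if $r\geq3$. If $r\leq2$, every central element has $1$ as an eigenvalue.
\end{proof}

\begin{example}
It is essential that $z$ be central. The group of order $21$ generated by $\diag(\zeta^{1/7},\zeta^{2/7},\zeta^{4/7})$ and a cyclic permutation matrix contains a strictly junior element, but its centre is trivial.

For $n\geq3$, the alternating group $\mathfrak A_{n+1}<SL(n,k)$ is irreducible and has trivial centre, so its skew-group algebra is not derived equivalent to a higher preprojective algebra. After adjoining the scalar $\zeta^{1/n}$ to the group, the skew-group algebra becomes a higher preprojective algebra.
\end{example}

\begin{remark}
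For abelian groups, the criterion is the one found for cuts in \cite{DG24b}. For irreducible subgroups of $SL(3,k)$ it agrees with the lists in \cite{DG25,Dra25}. For imprimitive groups, it is already noted in \cite{DG25} that their condition amounts to containing the centre of $SL(3,k)$.

For non-abelian groups with $V=W\oplus(\det W)^{-1}$, it is stated in \cite{Dra25} that a cut exists if and only if $W$ is not self-dual and $G$ is not isomorphic to a subgroup of $SL(2,k)$. By Corollary \ref{cor:examples}d), this statement needs amending for some groups with centre of order $2$. An example is the semidihedral group of order $16$, generated on $W$ by $\diag(\zeta^{1/8},\zeta^{3/8})$ and the transposition matrix. It has a character value on $W$ which is not real, and it has several involutions, but it admits no preprojective grading. Its McKay quiver has a loop at the two-dimensional irreducible representation of its dihedral quotient of order $8$.
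\end{remark}

\section{Classification of the preprojective structures}

\subsection{Height functions}
Let $z\in Z(G)$ be strictly junior. As $n\geq2$, its weights on $V$ lie in the open interval $(0,1)$. We choose the arrows of $Q_G$ to be weight-homogeneous, so that the arrows $\rho\to\sigma$ of weight $w$ correspond to a basis of $\Hom_G(\sigma,V_w\otimes\rho)$. For such an arrow and any lift $h$ of $z$, we have
\begin{equation}\label{eq:congruence}
h(\sigma)-h(\rho)\equiv w\pmod\Z.
\end{equation}
In particular, $Q_G$ has no loops and $h$ takes different values at adjacent vertices. The following definition adapts the height functions of \cite{DG24b} to non-abelian groups.

\begin{definition}
A lift $h$ of $z$ is a \emph{height function} if $|h(\sigma)-h(\rho)|<1$ for every arrow $\rho\to\sigma$ of $Q_G$. We put $\Pi^h=eA^he$, and write $\Lambda^h$ or $\Lambda(G,z,h)$ for its degree $0$ part.
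\end{definition}

The lift with values in $[0,1)$ is a height function. Adding an integer constant to $h$ does not change the grading. By Auslander's theorem, there are graded isomorphisms
\begin{equation}\label{eq:end}
A^h\cong\End_C\Big(\bigoplus_\rho M_\rho(h(\rho))^{\dim\rho}\Big),\qquad
\Pi^h\cong\End_C\Big(\bigoplus_\rho M_\rho(h(\rho))\Big).
\end{equation}

\begin{lemma}\label{lem:height}
A lift $h$ of $z$ is a height function if and only if all arrows of $Q_G$ have non-negative degree. In this case:
\begin{enumerate}[a)]
\item an arrow has degree $0$ if $h$ increases along it, and degree $1$ otherwise;
\item the gradings of $A^h$ and $\Pi^h$ are preprojective;
\item $\Lambda^h$ is a basic Koszul $(n-1)$-representation-infinite algebra with acyclic quiver.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an arrow $\rho\to\sigma$ of weight $w$. If $h$ is a height function, then (\ref{eq:congruence}) gives $h(\sigma)-h(\rho)\in\{w,w-1\}$. The arrow has degree $0$ in the first case and degree $1$ in the second.

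Conversely, $\sigma\subset V_w\otimes\rho$ implies $\rho\subset V_w^*\otimes\sigma$. The representation $\bigwedge^nV$ is trivial and has weight $1$. So $V_w^*$ is isomorphic to the part of weight $1-w$ of $\bigwedge^{n-1}V\subset V^{\otimes(n-1)}$. Hence $Q_G$ contains a path from $\sigma$ to $\rho$ of weight $1-w$, and our arrow lies on a cycle whose degrees add up to $1$. If all degrees are non-negative, the arrow therefore has degree $0$ or $1$. Thus $|h(\sigma)-h(\rho)|<1$.

Now let $h$ be a height function. Then $\Pi^h$ is positively graded, and so is $A^h=kG\cdot\Pi^h\cdot kG$. Both algebras are $n$-Calabi--Yau with centre $C$, so b) follows from Lemma \ref{lem:weights} and Proposition \ref{prop:centre}. The quiver of $\Lambda^h$ consists of the arrows along which $h$ increases, and is therefore acyclic.

For Koszulity we argue as in \cite[Section 3]{Thi20}. The algebra $\Pi^h$ is bigraded by path length and degree, and is Koszul for path length. The minimal resolution of its vertex simples is bigraded and lives in non-negative degrees. Its degree $0$ part is a linear projective resolution of the simple $\Lambda^h$-modules.
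\end{proof}

To show that there are no other structures, we compare graded modules with their completions, as in \cite{AR89}. A hat denotes completion at the ideal of elements of positive degree in $C$. Note that $M_\rho(c)$ is $\Z$-graded exactly when $z$ acts on $\rho$ by $\zeta^c$.

\begin{lemma}\label{lem:completion}
Let $X$ be a finitely generated $\Z$-graded $C$-module with $\widehat X\cong\bigoplus_j\widehat M_{\rho_j}$. Then $X\cong\bigoplus_jM_{\rho_j}(c_j)$ as graded modules, where $z$ acts on $\rho_j$ by $\zeta^{c_j}$.
\end{lemma}

\begin{proof}
Let $U$ be a $\Z$-graded shift of $M_{\rho_1}$. Choose $\alpha:\widehat U\to\widehat X$ and $\beta:\widehat X\to\widehat U$ with $\beta\alpha=1$. Expand them as series of homogeneous maps $\alpha_i:U\to X$ and $\beta_i:X\to U$ of degree $i$. The degrees which occur are bounded below, so $1=\sum_i\beta_{-i}\alpha_i$ is a finite sum in
\[
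\End_C(U)_0=e_{\rho_1}kGe_{\rho_1}=k.
\]
Some term is non-zero, so an integral shift of $U$ is a graded direct summand of $X$. We conclude by induction, using the Krull--Schmidt theorem over $\widehat C$.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $\Pi$ be a higher preprojective algebra which is Morita equivalent to $A$. Then there are a strictly junior $z\in Z(G)$, a height function $h$ and integers $m_\rho\geq1$ such that
\[
\Pi\cong\End_C\Big(\bigoplus_\rho M_\rho(h(\rho))^{m_\rho}\Big)
\]
as graded algebras. If $\Pi=A$ as an ungraded algebra, we can take $m_\rho=\dim\rho$. If $\Pi=eAe$, or if $\Pi_0$ is basic, we can take $m_\rho=1$.
\end{theorem}

\begin{proof}
Write $\Pi=\End_A(P)$ as an ungraded algebra, with $P$ a progenerator of the category of right $A$-modules. This identifies the centre of $\Pi$ with $C$, and $\Pi$ is finite over $C$. By Proposition \ref{prop:centre}, $C$ inherits a connected grading of Gorenstein parameter $1$. Let $Y$ be as in Theorem \ref{thm:linear}. Since $R=k[Y]$ and $Y\cong V$, we may replace $V$ by $Y$. By Lemma \ref{lem:weights}, the grading of $C$ then comes from the weighting of a strictly junior $z\in Z(G)$.

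Put $N=P\otimes_AR$. Auslander's theorem gives an isomorphism of ungraded $C$-algebras $\Pi\cong\End_C(N)$. The modules $N$ and $R$ have the same additive closure, so $\widehat N\cong\bigoplus_\rho\widehat M_\rho^{m_\rho}$ with all $m_\rho\geq1$. We have $m_\rho=\dim\rho$ if $P=A$, and $m_\rho=1$ if $P=eA$.

Let $f\in\widehat\Pi=\End_{\widehat C}(\widehat N)$ be the projection onto a summand $\widehat M_\one=\widehat C$. Then $\widehat\Pi f\cong\widehat N$ as $\widehat\Pi$-modules. We have $\widehat\Pi=\prod_\ell\Pi_\ell$, and the degree $0$ component $f_0$ of $f$ is an idempotent of $\Pi_0$. It is conjugate to $f$ by the unit $ff_0+(1-f)(1-f_0)$. So $X=\Pi f_0$ is a graded $\Pi$-module with $\widehat X\cong\widehat N$. The graded homomorphism $\Pi\to\End_C(X)$ becomes bijective after completion, and is therefore bijective.

By Lemma \ref{lem:completion}, $X\cong\bigoplus_jM_{\rho_j}(c_j)$, where each $\rho$ occurs $m_\rho$ times. We now use that $\End_C(X)$ has no elements of negative degree. If $\rho_i=\rho_j$, then the identity of $M_{\rho_i}$ gives elements of degrees $c_i-c_j$ and $c_j-c_i$, so $c_i=c_j$. Hence $c_j=h(\rho_j)$ for a lift $h$ of $z$. The arrows of $Q_G$ have non-negative degree for $h$, so $h$ is a height function by Lemma \ref{lem:height}. Finally, $\Pi_0$ contains the $m_\rho\times m_\rho$ matrices over $k$, so $m_\rho=1$ if $\Pi_0$ is basic.
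\end{proof}

Combining this with (\ref{eq:end}) and Lemma \ref{lem:height} gives the first part of Theorem B.

\begin{corollary}\label{cor:cuts}
A basic higher representation-infinite algebra has a preprojective algebra Morita equivalent to $A$ if and only if it is isomorphic to some $\Lambda(G,z,h)$. In particular, it is then Koszul and its quiver is acyclic. Every preprojective grading on $A$, or on $eAe$, is carried by an algebra automorphism to the cut defined by a height function.
\end{corollary}

\subsection{Mutation and derived equivalence}
Put $d=n-1$. Let $\Lambda=P\oplus P'$ be a basic $d$-representation-infinite algebra, with $P$ a simple projective module. Then $T=\Se_d^{-1}(P)\oplus P'$ is a tilting module, and $\End_\Lambda(T)^{op}$ is called the \emph{$d$-APR tilt} of $\Lambda$ at $P$ \cite{IO11,HIO14}. For abelian groups, the next statement is proved in \cite{DG24b}; see also \cite{Tom25}.

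\begin{proposition}\label{prop:apr}
If $h$ and $h'$ are height functions for the same $z$, then $\Lambda^{h'}$ is obtained from $\Lambda^h$ by iterated $d$-APR tilts.
\end{proposition}

\begin{proof}
Suppose first that $h(\rho)>h(\sigma)$ for all neighbours $\sigma$ of a vertex $\rho$. Let $h^-$ be obtained from $h$ by subtracting $1$ from the value at $\rho$. It is again a height function. Write $\Pi=\Pi^h$, $\Lambda=\Lambda^h$ and $f=e-e_\rho$. No arrow of degree $0$ starts at $\rho$, so $P=\Lambda e_\rho$ is simple.

We have $\Se_d^{-1}(P)=\Pi_1e_\rho$ and $\End_\Lambda(\Se_d^{-1}P)=k$. By Serre duality,
\[
\Hom(\Se_d^{-1}P,\Lambda f)\cong D\Ext_\Lambda^d(\Lambda f,P)=0.
\]
So the tilt at $P$ is the triangular matrix algebra
\[
\begin{pmatrix}f\Lambda f&f\Pi_1e_\rho\\0&k\end{pmatrix}.
\]
Passing from $h$ to $h^-$ lowers the degrees in $f\Pi e_\rho$ by $1$, raises those in $e_\rho\Pi f$ by $1$, and leaves the others unchanged. Hence this algebra is $\Lambda^{h^-}$.

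In general, $h-h'$ is integer-valued, and after subtracting an integer from $h'$ we may assume that $h'\leq h$. If $h'\neq h$, choose $\rho$ with $h(\rho)$ maximal among the vertices where $h'(\rho)<h(\rho)$. A neighbour $\sigma$ with $h(\sigma)>h(\rho)$ would satisfy
\[
h'(\sigma)=h(\sigma)>h(\rho)\geq h'(\rho)+1,
\]
which is impossible. So the first part applies at $\rho$, and $h'\leq h^-$. We conclude by induction on $\sum_\rho(h(\rho)-h'(\rho))$.
\end{proof}

\begin{theorem}\label{thm:equivalences}
Let $G,G'<SL(V)$ be finite, and let $\Lambda=\Lambda(G,z,h)$ and $\Lambda'=\Lambda(G',z',h')$.
\begin{enumerate}[a)]
\item The algebras $\Lambda$ and $\Lambda'$ are derived equivalent if and only if there is $\phi\in GL(V)$ with $\phi G\phi^{-1}=G'$ and $\phi z\phi^{-1}=z'$. In this case they are related by iterated $d$-APR tilts.
\item They are isomorphic if and only if there are such a $\phi$ and a linear character $\chi$ of $G$ for which $h'-h(\chi\otimes-)$ is constant, where we identify $G'$ with $G$ through $\phi$.
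\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Pi,\Pi'$ be the preprojective algebras, and $C,C'$ their centres.

a) If $\phi$ exists, we apply Proposition \ref{prop:apr}. Conversely, consider a derived equivalence sending $\Lambda'$ to $T\in\mathsf D^b(\mathsf{mod}\,\Lambda)$, and put $\tilde T=\Pi\otimes^{\mathbf L}_\Lambda T$. The equivalence commutes with the Serre functors, so adjunction gives isomorphisms of graded algebras
\[
\End_{\mathsf D(\Pi)}(\tilde T)\cong\bigoplus_{\ell\geq0}\Hom(T,\Se_d^{-\ell}T)\cong\bigoplus_{\ell\geq0}\Hom(\Lambda',\Se_d^{-\ell}\Lambda')\cong(\Pi')^{op}.
\]
The action of $C$ on $\tilde T$ therefore defines a graded homomorphism $C\to C'$.

This homomorphism is injective. Indeed, if $c\in C$ acts as zero on $\tilde T$, then $\tilde T[c^{-1}]=0$. As $\Pi$ lies in the thick subcategory generated by $\tilde T$, we get $\Pi[c^{-1}]=0$, and so $c=0$. By symmetry there is also a graded injection $C'\to C$. Both gradings are locally finite, so these maps are isomorphisms. Proposition \ref{prop:prill} now provides $\phi$.

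b) The automorphism of $A$ which fixes $R$ and sends $g$ to $\chi(g)g$ preserves weights and maps $\varepsilon_{\chi\otimes\rho}$ to $\varepsilon_\rho$. Put $h^\chi=h(\chi\otimes-)-h(\chi)$. This is a height function, and the automorphism induces a $C$-linear graded isomorphism $\Pi^h\to\Pi^{h^\chi}$ sending $e_\chi$ to $e_\one$. This proves that the condition is sufficient.

Conversely, an isomorphism $\Lambda\cong\Lambda'$ induces a graded isomorphism $\theta:\Pi\to\Pi'$. Extend its restriction to the centres to an automorphism $\tilde\theta$ of $R$, as in Proposition \ref{prop:prill}. After conjugating by the linear part, we may assume that $(G,z)=(G',z')$ and that $\tilde\theta$ commutes with $G$. Then $\tilde\theta$ induces a graded automorphism of $\Pi'$. Composing $\theta$ with its inverse, we may assume that $\theta$ is $C$-linear.

The idempotent $\theta^{-1}(e_\one)$ is primitive in $\Lambda$. After conjugating by a unit of $\Lambda$, it equals $e_\chi$ for some $\chi\in\Irr G$. The $C$-module $e_\chi Ae_\chi\cong e_\one Ae_\one=C$ has rank $(\dim\chi)^2$, so $\chi$ is linear. Replacing $h$ by $h^\chi$ and $h'$ by $h'-h'(\one)$, we may assume that $\theta(e_\one)=e_\one$ and $h(\one)=h'(\one)=0$. Then
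\[
\bigoplus_\rho M_\rho(h(\rho))\cong\Pi e_\one\cong\Pi'e_\one\cong\bigoplus_\rho M_\rho(h'(\rho))
\]
as graded $C$-modules. The Krull--Schmidt theorem gives $h=h'$.
\end{proof}

\begin{example}
An irreducible group containing the centre of $SL(V)$ has exactly one strictly junior central element, so it gives exactly one derived equivalence class.

Now let $G<SL(3,k)$ be non-abelian and reducible, with centre of order $r$. Its strictly junior central elements are $\diag(\zeta^{j/r},\zeta^{j/r},\zeta^{-2j/r})$ for $0<j<r/2$. They have different eigenvalues on the unique two-dimensional irreducible summand of $V$, so no two are conjugate under the normaliser of $G$. Hence $G$ gives exactly $\lfloor(r-1)/2\rfloor$ derived equivalence classes.
\end{example}

\section{Tensor products of Calabi--Yau algebras}

In this section we prove Theorem C. For an algebra $B$, the class of a derivation $\partial$ in $\HH^1(B)$ acts on $\HH_*(B)$ by the \emph{Lie derivative} $L_\partial$, induced by
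\[
b_0\otimes\cdots\otimes b_q\longmapsto\sum_i b_0\otimes\cdots\otimes\partial(b_i)\otimes\cdots\otimes b_q.
\]
By Cartan's formula, $L_\partial$ is the graded commutator of Connes' differential with the cap product by $\partial$. We use two known results.

\begin{itemize}
\item A derived equivalence induces isomorphisms on $\HH^*$ and $\HH_*$ which respect cup products, cap products and Connes' differential \cite{AK19}. Hence they respect Lie derivatives and the action of the centre.
\item If $\Lambda$ is a finite-dimensional $k$-algebra of finite global dimension, then $\HH_q(\Lambda)=0$ for all $q\geq1$ \cite{Kel98}.
\end{itemize}

Let $\Pi=\Pi(\Lambda)$ be a ring-indecomposable higher preprojective algebra of Calabi--Yau dimension $m\geq2$, with centre $C$ and Euler derivation $E$. The finite-dimensional algebra $C_0$ is local. Let $\rr$ be its radical, let $\m=\rr\oplus C_{>0}$, and let $\pi:C\to C/\m=k$ be the projection.

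\begin{lemma}\label{lem:eigen}
Let $\partial\in E+\m\HH^1(\Pi)$. Suppose that $0\neq x\in\HH_q(\Pi)$ and $L_\partial x=cx$ with $c\in C$. If $q\geq1$, then $\pi(c)$ is a positive integer. If $q=m$ and $x$ generates $\HH_m(\Pi)$ over $C$, then $\pi(c)=1$.
\end{lemma}

\begin{proof}
The space $\HH_q(\Pi)$ is positively graded, with degree $0$ part $\HH_q(\Lambda)$. So it lives in degrees at least $1$ when $q\geq1$. By (\ref{eq:vdb}),
\[
\HH^1(\Pi)\cong\HH_{m-1}(\Pi)(1)\qquad\text{and}\qquad\HH_m(\Pi)\cong C(-1).
\]
Thus $\HH^1(\Pi)$ has no component of negative degree, and a generator of $\HH_m(\Pi)$ has a non-zero component in degree $1$. It therefore suffices to show that $\pi(c)=p$, where $p$ is the lowest degree in which $x$ has a non-zero component $y$.

The class $\partial-E$ has no component of negative degree, and its degree $0$ component lies in $\rr\HH^1(\Pi)_0$. Represent that component by $\nu=\sum_jr_j\partial_j$, where $r_j\in\rr$ and the $\partial_j$ are derivations of degree $0$. The degree $p$ part of the equation $L_\partial x=cx$ reads $py+L_\nu y=c_0y$. That is,
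\[
(p-\pi(c))\,y=\big((c_0-\pi(c))-L_\nu\big)y,\qquad\text{with }c_0-\pi(c)\in\rr.
\]
Each $\partial_j$ preserves $C_0$, and hence its nilradical $\rr$, as the characteristic is $0$. So $\nu(\rr^i\Pi)\subset\rr^{i+1}\Pi$ for all $i\geq0$. Filter $\Pi^{\otimes(q+1)}$ by the tensor product of the $\rr$-adic filtrations. This filtration is finite, and the operator $(c_0-\pi(c))-L_\nu$ raises it by one. The operator is therefore nilpotent on $\HH_q(\Pi)$, and $p=\pi(c)$.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $A^i$ be $n_i$-Calabi--Yau with $n_i\geq1$, for $i=1,2$. Then $A^1\otimes_kA^2$ is not derived equivalent to a higher preprojective algebra.
\end{theorem}

\begin{proof}
Suppose that $A^1\otimes_kA^2$ is derived equivalent to $\Pi=\Pi(\Lambda)$. Let $C^i$ be the centre of $A^i$, so that the centre of $\Pi$ is $C=C^1\otimes_kC^2$. The idempotents of $C$ lie in $C_0$, so there are finitely many. As $k$ is algebraically closed, the blocks of $A^1\otimes_kA^2$ are tensor products of blocks. Passing to a block, we may assume that $\Pi$ is ring-indecomposable.

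The $A^i$ are perfect as bimodules, so derived invariance and the K\"unneth formulas give
\begin{align*}
\HH_*(\Pi)&=\HH_*(A^1)\otimes\HH_*(A^2),\\
\HH^1(\Pi)&=\big(\HH^1(A^1)\otimes C^2\big)\oplus\big(C^1\otimes\HH^1(A^2)\big).
\end{align*}
Expand $E$ according to the second formula, and replace each central coefficient by its image under $\pi$. This gives classes $\partial^i\in\HH^1(A^i)$ such that
\[
\partial:=\partial^1\otimes1+1\otimes\partial^2\in E+\m\HH^1(\Pi).
\]
By naturality of the shuffle map, $L_\partial=L_{\partial^1}\otimes1+1\otimes L_{\partial^2}$.

By Van den Bergh duality, $\HH_q(A^i)=0$ for $q>n_i$, and $\HH_{n_i}(A^i)$ is a free $C^i$-module on one generator $\eta_i$. Hence $\Pi$ has Calabi--Yau dimension $m=n_1+n_2$, and $\eta_1\otimes\eta_2$ generates $\HH_m(\Pi)$. Write $L_{\partial^i}\eta_i=c_i\eta_i$ with $c_i\in C^i$.

The class $[1]\in\HH_0(A^i)$ is killed by $L_{\partial^i}$, and we claim that it is non-zero. A derived equivalence preserves complexes with finite-dimensional total cohomology. Since $\Pi$ has a non-zero finite-dimensional module, so does $A^1\otimes_kA^2$, and hence so does $A^i$. The trace on this module does not vanish on $1$, which proves the claim.

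We thus have three non-zero classes, of homological degrees $n_1$, $n_2$ and $m$, satisfying
\begin{align*}
L_\partial(\eta_1\otimes[1])&=c_1(\eta_1\otimes[1]),\\
L_\partial([1]\otimes\eta_2)&=c_2([1]\otimes\eta_2),\\
L_\partial(\eta_1\otimes\eta_2)&=(c_1+c_2)(\eta_1\otimes\eta_2).
\end{align*}
By Lemma \ref{lem:eigen}, $\pi(c_1)$ and $\pi(c_2)$ are positive integers whose sum is $1$. This is a contradiction.
\end{proof}

\end{document}
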